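\documentclass{llncs}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}
\newcommand{\M}{{\cal M}}
\newcommand{\N}{{\cal N}}
\newcommand{\dist}{{\cal D}}
\newcommand{\Act}{{\sf A}}
\newcommand{\Pre}{{\sf Pre}}
\newcommand{\post}{{\sf post}}
\newcommand{\Supp}{{\sf Supp}}
\newcommand{\fsum}{\mathit{sum}}
\newcommand{\fmax}{\mathit{max}}
\newcommand{\Prob}{\mathrm{Pr}}
\newcommand{\winas}[1]{\langle\!\langle 1\rangle\!\rangle_{\mathit{almost}}^{\mathit{#1}}}
\newcommand{\winlim}[1]{\langle\!\langle 1\rangle\!\rangle_{\mathit{limit}}^{\mathit{#1}}}
\let\epsilon\varepsilon

\title{A Short Proof of Robust Synchronization in\\ Markov Decision Processes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle
\pagestyle{plain}

\begin{abstract}
Under a strategy, a Markov decision process (MDP) produces a sequence of
probability distributions over its states. Doyen, Massart, and Shirmohammadi
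proved that if for every $\epsilon>0$ some strategy puts mass $1-\epsilon$ in a
target set infinitely often (\emph{limit-sure} weak synchronization), then one
strategy does so for all $\epsilon>0$ (\emph{almost-sure} weak synchronization).

We give a short and self-contained proof. Both modes are equivalent to an
ordinary B\"uchi condition in a suitable power of the MDP:
(a)~limit-sure winning implies the condition by Fatou's lemma;
(b)~the condition yields an explicit almost-sure winning strategy.
The corresponding result for strong synchronization follows as a corollary.
\end{abstract}

\section{Introduction}

A Markov decision process (MDP) can be studied through its random paths, or
through the sequence of distributions over states that it
generates~\cite{KVAK10}. In the second view, a natural goal is to gather almost
all the probability mass in a target set $T$, either infinitely often
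(\emph{weak synchronization}) or at all sufficiently late steps (\emph{strong
synchronization}). Write $\M^\alpha_n(T)$ for the probability of being in $T$
after $n$ steps under strategy $\alpha$. The main theorem of Doyen, Massart, and
Shirmohammadi~\cite[Theorem~3]{Robust} states that, in every finite MDP,
\[
\sup_\alpha\ \limsup_{n\to\infty}\ \M^\alpha_n(T)=1
\quad\Longleftrightarrow\quad
\exists\alpha:\ \limsup_{n\to\infty}\ \M^\alpha_n(T)=1 .
\]
The two sides are called \emph{limit-sure} and \emph{almost-sure} weak
synchronization. The equivalence is delicate: it fails if the mass has to be
gathered only once (\emph{eventual} synchronization)~\cite{Limit}. A strategy that
gathers mass $1-\epsilon$ may lose the rest, or leave it out of phase.

The original proof has three layers. It imports the analysis of limit-sure
eventual synchronization from~\cite[Lemmas~4, 8, 9, Corollary~1]{Limit}. It then
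removes the ``vanishing'' target states, whose mass is negligible along a family
of near-optimal strategies. Finally, it assigns phase shifts to the different parts
of the mass and shows that they can be compensated.

In this paper, we prove the theorem without any of these layers. We group the
steps of the MDP into blocks of length $r$, where $r$ makes the predecessor
operator idempotent. We call a block \emph{good} if it ends in $T$ with certainty,
and we consider the B\"uchi objective of playing infinitely many good blocks.
\begin{itemize}
\item[$(i)$] If the mass in $T$ is infinitely often close to $1$, then by Fatou's
lemma the B\"uchi objective holds with probability close to $1$. Hence all the mass
can be placed in its winning region (Lemma~\ref{lem:limit}).
\item[$(ii)$] By idempotence, a path that can enter a set with certainty in one block
can do so in any prescribed positive number of blocks. Hence the paths can postpone
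their visits to $T$ until a common deadline, and be in the winning region again at
that deadline (Lemma~\ref{lem:almost}).
\end{itemize}
The proof covers arbitrary target sets, initial distributions, and randomized
history-dependent strategies. It uses two textbook facts about MDPs, which we prove
in Section~\ref{sec:def}. We also deduce the remaining cases of the robustness
result of~\cite{Robust}, namely synchronization in a single state and strong
synchronization. We do not revisit the complexity and memory bounds of that paper.

\paragraph{Related Works.}
All equalities between winning regions proved below are due to~\cite{Robust};
see also the journal version~\cite{Journal}. Two of our ingredients come
from~\cite{Limit,Robust}: the periodicity of iterated predecessors, and the idea of
storing mass in a periodic predecessor set before releasing it into the target.
The closest later work is Doyen's solution of almost-sure weak synchronization in
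stochastic games~\cite{Games}. It uses ``self-recurrent'' subsets of the target,
defined by almost-sure reachability in a product with a cyclic counter, and it does
not treat the limit-sure mode. Doyen and van den Bogaard~\cite{Bounds} bound the
distance to $1$ explicitly when limit-sure winning fails. Our contribution is the
B\"uchi condition on blocks and the resulting proof, which we have not found in the
literature.

\section{Markov Decision Processes and Synchronization}\label{sec:def}

Let $\dist(S)$ be the set of probability distributions on a finite set $S$, and let
$\Supp(d)$ be the support of $d\in\dist(S)$. An MDP
$\M=\langle Q,\Act,\delta\rangle$ has finite nonempty sets $Q$ of states and $\Act$ of
actions, and transitions $\delta:Q\times\Act\to\dist(Q)$. We write $\eta$ for its
least positive transition probability, $\post(q,a)=\Supp(\delta(q,a))$, and
\[
\Pre(S)=\{q\in Q\mid \exists a\in\Act:\ \post(q,a)\subseteq S\}.
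\]
Thus the $j$-th iterate $\Pre^j(S)$ consists of the states from which one can ensure
being in $S$ after exactly $j$ steps.

\paragraph{Strategies.}
A \emph{strategy} $\alpha$ maps each finite path $q_0a_0\dots q_n$ to a distribution
over actions; it is \emph{pure} if it never randomizes. Together with an initial
distribution $d_0$, it defines a probability measure $\Prob^\alpha_{d_0}$ on infinite
paths $q_0a_0q_1a_1\dots$, and we omit $d_0$ when it is clear. We call $(q_n,a_n)$
the \emph{pair} played at step $n$, and $\M^\alpha_n$ denotes the distribution of $q_n$.
An action that can lead outside a set $S$ does so with probability at least $\eta$, so
\begin{equation}\label{eq:leak}
\Prob^\alpha\big(\post(q_n,a_n)\not\subseteq S\big)\ \le\
\M^\alpha_{n+1}(Q\setminus S)/\eta .
\end{equation}

A \emph{rule} is a map $g:Q\to\Act$. Playing $g$ means playing $g(q)$ if the current
state is $q$. The first textbook fact, due to Derman and Strauch~\cite{DS66}, says
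that random rules can replace history.

\begin{lemma}\label{lem:rules}
For all $d_0$ and $\alpha$, there are independent random rules $g_0,g_1,\dots$ such
that playing $g_n$ at each step $n$ from $d_0$ produces the distributions
$\M^\alpha_0,\M^\alpha_1,\dots$
\end{lemma}

\begin{proof}
Draw all the values $g_n(q)$ independently, with $g_n(q)=a$ having probability
$\Prob^\alpha(a_n=a\mid q_n=q)$ (arbitrarily if $\M^\alpha_n(q)=0$). The state at step
$n$ is independent of $g_n$. If it has distribution $\M^\alpha_n$, then the pair at
step $n$ has the same distribution as under $\alpha$, and so does the next state.
\qed
\end{proof}

\paragraph{Outcomes and winning modes.}
For $T\subseteq Q$, let $\fsum_T(d)=d(T)=\sum_{q\in T}d(q)$ and
$\fmax_T(d)=\max_{q\in T}d(q)$, with $\max\emptyset=0$. For $f\in\{\fsum_T,\fmax_T\}$,
the almost-sure and limit-sure winning regions for weak synchronization are
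\begin{align*}
\winas{weakly}(f)&=\{d_0\mid \exists\alpha:\ \textstyle\limsup_n f(\M^\alpha_n)=1\},\\
\winlim{weakly}(f)&=\{d_0\mid \textstyle\sup_\alpha\limsup_n f(\M^\alpha_n)=1\}.
\end{align*}
Replacing $\limsup$ by $\liminf$ defines $\winas{strongly}(f)$ and
$\winlim{strongly}(f)$. Clearly, almost-sure winning implies limit-sure winning, and
strong synchronization implies weak synchronization.

\paragraph{B\"uchi objectives.}
Suppose that some pairs in $Q\times\Act$ are declared \emph{good}, and let $B$ be the
event that good pairs are played infinitely often. Define
\[
v(q)=\sup_\alpha\Prob^\alpha_q(B)
\qquad\text{and}\qquad
W=\{q\in Q\mid v(q)=1\}.
\]
The second textbook fact~\cite{CY95,deAlfaro} describes how to play in $W$.

\begin{lemma}\label{lem:buchi}
There is a map $\sigma:W\to\Act$ such that, from every state of $W$, playing $\sigma$
surely stays in $W$ and reaches
$F=\{q\in W\mid (q,\sigma(q))\text{ is good}\}$ with probability~$1$.
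\end{lemma}

\begin{proof}
Choose $c>0$ such that $v\le 1-c$ outside $W$. Call $(q,a)$ \emph{safe} if $q\in W$
and $\post(q,a)\subseteq W$. Start in $q\in W$ with any strategy $\alpha$. The first
unsafe pair, if there is one, is played in a state of $W$, so it leads outside $W$
with probability at least $\eta$. After that, $B$ fails with probability at least $c$,
because $B$ does not depend on finite prefixes. Hence
\[
\Prob^\alpha_q(\text{some pair is unsafe})\ \le\ \Prob^\alpha_q(\neg B)/(c\eta).
\]
Since $\Prob^\alpha_q(\neg B)$ can be made arbitrarily small, some path from $q$
satisfies $B$ and has only safe pairs.

So from every $q\in W$ there is a finite path of safe pairs whose last pair is good.
Let $\sigma(q)$ be the first action of a shortest one. The Markov chain defined by
$\sigma$ stays in $W$, and by induction on the length of these paths it can reach $F$
from every state of $W$. As it is finite, it does so with probability~$1$.
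\qed
\end{proof}

\section{Weak Synchronization}\label{sec:weak}

Fix an MDP $\M$, a target set $T$, and an initial distribution $d_0$. We show that
limit-sure and almost-sure weak synchronization are both equivalent to one B\"uchi
condition.

Visiting $T$ infinitely often is not the right condition. Consider two Markov chains
on $\{p,q\}$, with $T=\{q\}$ and $d_0$ uniform. In the first, each step leads to a
uniformly random state. In the second, each step swaps $p$ and $q$. Both visit $T$
infinitely often with probability~$1$, yet the mass in $T$ is always $\frac12$. The
first chain suggests counting only the visits that are certain in advance. The second
suggests observing the MDP only at multiples of a suitable period.

Since $\Pre$ maps the finite set $2^Q$ to itself, there is an $r\ge1$ such that
$\Pre^{2r}=\Pre^r$; for instance, $r=(2^{|Q|})!$. A \emph{block} is a finite, possibly
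empty, sequence of rules. We write $d\cdot u$ for the distribution obtained from $d$ by
playing the rules of the block $u$ in order.

Let $\N$ be the MDP with state space $Q$ whose actions are the blocks of length $r$,
where action $w$ leads from state $q$ to the distribution $q\cdot w$. Some block of
length $r$ leads surely from $q$ into $S$ if and only if $q\in\Pre^r(S)$. So the
predecessor operator of $\N$ is $\Pre_\N=\Pre^r$, and by the choice of $r$,
\begin{equation}\label{eq:idem}
\Pre_\N^{\,j}(S)=\Pre_\N(S)\qquad\text{for all } S\subseteq Q \text{ and } j\ge1 .
\end{equation}
Declare a pair $(q,w)$ of $\N$ \emph{good} if $\Supp(q\cdot w)\subseteq T$. In this
section, $B$, $v$, $W$, $\sigma$, $F$, and $\eta$ all refer to $\N$ with these good pairs.

\subsection{Limit-sure weak synchronization}

A limit-sure winning distribution can be moved entirely into $W$.

\begin{lemma}\label{lem:limit}
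If $d_0\in\winlim{weakly}(\fsum_T)$, then $\Supp(d_0\cdot u)\subseteq W$ for some
block $u$ of length less than $r$.
\end{lemma}

\begin{proof}
Let $\epsilon>0$, and let $\alpha$ satisfy $\M^\alpha_n(T)\ge1-\epsilon$ for infinitely
many $n$. For some $0\le h<r$, infinitely many of these $n$ have the form $h+kr$.
Take the random rules of Lemma~\ref{lem:rules}, and cut $g_hg_{h+1}\dots$ into blocks
of length $r$. These independent random blocks form a strategy $\beta$ of $\N$. From
$d=\M^\alpha_h$, it produces $\N^\beta_k=\M^\alpha_{h+kr}$ for all $k$.

Let $E_k$ be the event that the pair played at step $k$ in $\N$ is good.
By~\eqref{eq:leak} applied to $\N$, we have $\Prob^\beta_d(E_k)\ge1-\epsilon/\eta$ for
infinitely many $k$. By Fatou's lemma,
\[
\sum_{q}d(q)\,v(q)\ \ge\ \Prob^\beta_d(B)\ =\
\lim_{m\to\infty}\Prob^\beta_d\Big(\bigcup_{k\ge m}E_k\Big)\ \ge\ 1-\epsilon/\eta .
\]
Now $d$ is an average of distributions $d_0\cdot u$, where $u$ ranges over the values
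of $g_0\dots g_{h-1}$. So some block $u$ of length less than $r$ satisfies
$\sum_q(d_0\cdot u)(q)\,v(q)\ge1-\epsilon/\eta$. There are finitely many such blocks and
$\epsilon$ is arbitrary, so the sum equals $1$ for one of them. For that block,
$\Supp(d_0\cdot u)\subseteq W$.
\qed
\end{proof}

\subsection{Almost-sure weak synchronization}

Once the mass is in $W$, it can be synchronized by setting longer and longer deadlines.

\begin{lemma}\label{lem:almost}
If $\Supp(d_0\cdot u)\subseteq W$ for some block $u$, then some pure strategy $\alpha$
satisfies $\limsup_n\M^\alpha_n(T)=1$ from $d_0$.
\end{lemma}

\begin{proof}
Take $\sigma$ and $F$ from Lemma~\ref{lem:buchi}. In a state of $F$, the action chosen by
$\sigma$ leads surely into $T$ and surely into $W$. Hence, by~\eqref{eq:idem},
\[
F\ \subseteq\ \Pre_\N(T\cap W)\ =\ \Pre_\N^{\,j}(T\cap W)\qquad\text{for all } j\ge1 .
\]
The strategy $\alpha$ plays $u$ and then proceeds in rounds $k=1,2,\dots$, where round
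$k$ lasts exactly $k$ steps of $\N$. In each round it plays as follows:
\begin{quote}
Follow $\sigma$ until the current state is in $F$. If this happens with $j\ge1$ steps
left, use them to ensure that the round ends in $T\cap W$.
\end{quote}
A round that starts in $W$ either follows $\sigma$ throughout or ends in $T\cap W$. In
both cases it ends in $W$, so every round starts in $W$. Therefore round $k$ ends in $T$
with probability at least
\[
\min_{q\in W}\ \Prob^\sigma_q(F\text{ is reached in fewer than } k\text{ steps}),
\]
which tends to $1$ by Lemma~\ref{lem:buchi}. On all paths, round $k$ ends at the same
step $n_k=|u|+r(1+\dots+k)$ of $\M$. Thus $\M^\alpha_{n_k}(T)\to1$.
\qed
\end{proof}

Lemmas~\ref{lem:limit} and~\ref{lem:almost} together give the main theorem.

\begin{theorem}\label{theo:weak}
For every MDP and every target set $T$, we have
$\winlim{weakly}(\fsum_T)=\winas{weakly}(\fsum_T)$, and pure strategies suffice for
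almost-sure winning.
\end{theorem}

The version for $\fmax_T$ follows at once.

\begin{corollary}
$\winlim{weakly}(\fmax_T)=\winas{weakly}(\fmax_T)$ for every MDP and every $T$.
\end{corollary}

\begin{proof}
As $T$ is finite, the maximum over $q\in T$ commutes with $\limsup_n$ and with
$\sup_\alpha$. So in both modes the winning region for $\fmax_T$ is the union over
$q\in T$ of the winning regions for $\fsum_{\{q\}}$.
\qed
\end{proof}

\section{Strong Synchronization}

We now derive the strong case from Theorem~\ref{theo:weak}. As in~\cite{Robust}, the mass
is collected on a deterministic cycle for $\fmax_T$, and in a set where it can stay
forever for $\fsum_T$. Here $\eta$ refers to $\M$ again, and we use the following
consequence of~\eqref{eq:leak}:
\begin{equation}\label{eq:pre}
\M^\alpha_n(Q\setminus\Pre(S))\ \le\ \M^\alpha_{n+1}(Q\setminus S)/\eta .
\end{equation}

\subsection{Strong synchronization with function $\fmax$}

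\begin{corollary}
$\winlim{strongly}(\fmax_T)=\winas{strongly}(\fmax_T)$ for every MDP and every $T$.
\end{corollary}

\begin{proof}
Let $d_0$ be limit-sure winning, and let $\epsilon>0$ satisfy $\epsilon/\eta<1-\epsilon$.
There are a strategy and states $p_n\in T$ such that $p_n$ has mass at least $1-\epsilon$
at step $n$, for all large $n$. By~\eqref{eq:pre}, $p_n\in\Pre(\{p_{n+1}\})$ for all large
$n$. Some state $p$ occurs infinitely often among the $p_n$, and so lies on a cycle of
probability-$1$ transitions within $T$. As $T$ is finite, the same $p$ arises for
arbitrarily small $\epsilon$. Hence $d_0\in\winlim{weakly}(\fsum_{\{p\}})$.

Fix such a cycle through $p$, of length $\ell$. By Theorem~\ref{theo:weak}, there are a
strategy $\alpha$ and a residue $h$ such that $\limsup_k\M^\alpha_{h+k\ell}(p)=1$. So with
probability~$1$, $\alpha$ visits $p$ at a step congruent to $h$ modulo $\ell$. Follow
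$\alpha$ until the first such visit, and then go around the cycle forever. At each step,
all paths that have already switched are in the same state of $T$, and their total
probability tends to $1$.
\qed
\end{proof}

\subsection{Strong synchronization with function $\fsum$}

\begin{corollary}
$\winlim{strongly}(\fsum_T)=\winas{strongly}(\fsum_T)$ for every MDP and every $T$.
\end{corollary}

\begin{proof}
Let $d_0$ be limit-sure winning, and let $S\subseteq T$ be minimal such that
$d_0\in\winlim{strongly}(\fsum_S)$. By~\eqref{eq:pre}, a strategy that eventually keeps
mass $1-\epsilon$ in $S$ eventually keeps mass $1-\epsilon-\epsilon/\eta$ in
$S\cap\Pre(S)$. Minimality thus gives $S\subseteq\Pre(S)$.

By Theorem~\ref{theo:weak}, some strategy $\alpha$ satisfies $\limsup_n\M^\alpha_n(S)=1$,
and therefore reaches $S$ with probability~$1$. Follow $\alpha$ until $S$ is reached, and
then stay in $S$ forever. The mass in $S\subseteq T$ tends to $1$.
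\qed
\end{proof}

\end{document}
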